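# Hill climbing finds the monopoly price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paes Leme, Sivan, Teng and Worah proved that $\tilde O(\varepsilon^{-2})$ pricing queries suffice to find an $\varepsilon$-optimal price for a regular distribution on $[0,1]$. We give a simpler proof. On a fixed grid, each price gets $O(\log(1/\varepsilon))$ neighbours, and one of them always closes a quarter of the gap to the best revenue. It is therefore enough to move repeatedly to the neighbour that looks best. A separate argument gives $O(\varepsilon^{-2}\log(1/\delta))$ queries, with no factor of $\log(1/\varepsilon)$.

## 1. The theorem and earlier proofs

A buyer's value $v$ has an unknown distribution on $[0,1]$. A *pricing query* posts a price $p$ and reveals whether a fresh independent value satisfies $v\ge p$. Write

$$Q(p)=\Pr[v\ge p],\qquad R(p)=pQ(p),\qquad R^*=R(p^*)=\max_p R(p).$$

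The maximum exists because $R$ is upper semicontinuous on $[0,1]$.

For $0<q\le1$, let $V(q)=F^{-1}(1-q)=\max\{p:Q(p)\ge q\}$. As in [1], the distribution is *regular* if $qV(q)$ is concave. The region under this curve,

$$K=\{(q,pq):\ p>0,\ 0<q\le Q(p)\},$$

is then convex. We assume no density, smoothness or full support.

Throughout, $\varepsilon,\delta\in(0,\frac12]$ and $L=\log_2(1/\varepsilon)$.

> **Theorem 1.** There is an algorithm that makes $O(\varepsilon^{-2}L\log(L/\delta))$ pricing queries and, for every regular distribution on $[0,1]$, returns with probability at least $1-\delta$ a price $p$ with $R(p)\ge R^*-\varepsilon$.

This is the main result of Paes Leme, Sivan, Teng and Worah [1, Theorem 3.3], stated there as $\tilde O(\varepsilon^{-2})$ for constant $\delta$. They also give a lower bound of $\Omega(\varepsilon^{-2})$, a separate theorem that we do not reprove.

### Previous work

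The original proof [1] uses a four-point "relative flatness" lemma, a list of intervals updated in seven cases, and a potential function.

The simplest earlier proof I know is due to Singla and Wang [2, Section 2]. They show that $R$ is single-peaked, and that it is Lipschitz and concave to the left of its peak. They then run a ternary search whose comparisons have a one-sided safety margin, and return the best price ever tested. With the confidence level tuned, their algorithm achieves the bound in Theorem 1.

Tang, Wang and Zhang [3] adapt this ternary search to multiplicative error. For multiplicative error with one value sample, Jin, Tang, Wang and Zhang [4] obtain the tight bound $\Theta(\varepsilon^{-3}\log(1/\delta))$. They note that the known additive bounds have logarithmic gaps.

### What is new

The main contribution is the proof in Section 2. It rests on a deterministic fact, Lemma 2: *every grid price has a neighbour whose revenue gap is at most $3/4$ of its own.*

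The searches in [1–3] permanently discard prices on noisy evidence. Their proofs must therefore explain what can hide in a discarded region when a comparison is too close to call. Our algorithm discards nothing, so this question never arises.

| | Singla–Wang [2] | This proof |
|---|---|---|
| Derived from regularity | single peak; concavity on its left | one convexity inequality |
| State | an interval and the best price tested | the current price |
| Decision rule | comparison with a one-sided margin | take the empirical best |
| Analysis of noise | justify left cuts, right cuts and near-ties | $\Delta_{\rm new}\le\frac34\Delta+2\eta$ |
| Ending | handle the last interval, then select among tested prices | output the current price |

Section 3 gives a second result, which is not needed for Theorem 1.

> **Theorem 2.** The guarantee of Theorem 1 can be achieved with $O(\varepsilon^{-2}\log(1/\delta))$ queries.

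For constant $\delta$, this matches the lower bound of [1] up to a constant factor. I know of no earlier statement of this additive bound, although the methods of [4] may also adapt to give it.

### Borrowed ideas

Lemma 1 is a change of variables in the known fact that regularity makes $1/Q$ convex (see [5, 6]). A reciprocal price grid is used in [4]. Trying all dyadic step sizes and keeping the best is the idea of Gradientless Descent [7].

The only outside result used in the proofs is Hoeffding's inequality: the average of $M$ independent $[0,1]$-valued variables differs from its mean by at least $\eta$ with probability at most $2e^{-2M\eta^2}$.

## 2. Proof of Theorem 1

**Lemma 1.** *The function $f(x)=1/R(1/x)$ is convex on $x>0$, where $1/0=\infty$.*

*Proof.* Let $x=\theta_1x_1+\theta_2x_2$ be a convex combination of two points where $f$ is finite. Put $w=\theta_1f(x_1)+\theta_2f(x_2)$. The set $K$ contains the points

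$$\bigl(Q(1/x_k),\,R(1/x_k)\bigr)=\frac{(x_k,1)}{f(x_k)},\qquad k=1,2.$$

It therefore contains their average with weights $\theta_kf(x_k)/w$, which is $(x,1)/w$. By the definition of $K$, this says $Q(1/x)\ge x/w$, that is, $f(x)\le w$. ∎

**The grid.** Let $n$ be the least power of two with $n\ge2/\varepsilon$. We use the prices

$$p_i=n/i,\qquad i=n,n+1,\dots,n^2.$$

Put $r_i=R(p_i)$, let $m$ be an index maximizing $r_i$, and call $\Delta_i=r_m-r_i$ the *gap* of $i$.

These prices descend from $1$ to $1/n$ in steps smaller than $1/n$. Rounding $p^*$ down to the grid, or to $0$, loses no sales and costs at most $1/n$ per sale. Hence

$$r_m\ge R^*-\varepsilon/2. \tag{1}$$

The *neighbours* of $i$ are $i$ itself and all grid indices of the form

$$2^k,\qquad i-2^k,\qquad i+2^k\qquad(k=0,1,2,\dots).$$

There are at most $d=6\log_2n+4$ of them.

**Lemma 2.** *Every index $i$ has a neighbour $j$ with $\Delta_j\le\frac34\Delta_i$.*

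*Proof.* We may assume $i\ne m$.

If $r_i\le r_m/3$, let $j$ be the least power of two with $j\ge m$. Then $p_m/2\le p_j\le p_m$, so $r_j\ge r_m/2$. Thus $\Delta_j\le r_m/2\le\frac34\Delta_i$.

If $r_i>r_m/3$, step from $i$ towards $m$ by the largest power of two that does not overshoot. The resulting index $j$ is at least halfway to $m$. Lemma 1 gives $1/r_j\le\frac12(1/r_i+1/r_m)$, which rearranges to

$$\Delta_j\le\frac{r_m}{r_m+r_i}\,\Delta_i\le\tfrac34\Delta_i.\qquad∎$$

**The algorithm.** Set

$$T=\lceil\log_{5/4}(2/\varepsilon)\rceil,\qquad \eta_t=\tfrac1{40}\left(\tfrac45\right)^t,\qquad M_t=\left\lceil\frac{\ln(2dT/\delta)}{2\eta_t^2}\right\rceil.$$

> Start at any grid index $i_0$. For $t=0,\dots,T-1$, post the price of each neighbour of $i_t$ exactly $M_t$ times, and let $i_{t+1}$ be the neighbour that earned the most. Output $p_{i_T}$.

**Analysis.** Apply Hoeffding's inequality conditionally on the past, and take a union bound over the at most $dT$ estimates. With probability at least $1-\delta$, every average revenue in every round $t$ is within $\eta_t$ of its mean.

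On this event, the chosen neighbour is within $2\eta_t$ of the best neighbour. By Lemma 2,

$$\Delta_{i_{t+1}}\le\tfrac34\Delta_{i_t}+2\eta_t.$$

Since $\Delta_{i_0}\le1$ and $\frac34+\frac1{20}=\frac45$, induction gives $\Delta_{i_t}\le(4/5)^t$. So $\Delta_{i_T}\le\varepsilon/2$, and by (1) the output earns at least $R^*-\varepsilon$.

The $M_t$ grow geometrically, and $d,T=O(L)$. The number of queries is therefore at most

$$d\sum_{t<T}M_t=O\bigl(\varepsilon^{-2}L\log(L/\delta)\bigr).$$

This proves Theorem 1. ∎

## 3. Removing the logarithm: proof of Theorem 2

The factor $L$ above comes from trying every step size. To avoid it, we remember two good points, whose distance tells us which step size to use.

Rates with no logarithm of the accuracy were recently obtained for one-dimensional noisy convex minimization [8, 9]. Our function $f$ can be infinite and is not observed with additive noise, so we argue directly.

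Write $r=R^*$ and $x^*=1/p^*$. For correctness we may assume $r>\varepsilon$, since otherwise every price is good enough. The query bound will hold on every run.

Put $S(x)=R(1/x)$ for $x>0$. For $x\le0$, put $S(x)=0$, which needs no queries to estimate. By Lemma 1, the function

$$H(x)=\frac{r^2}{S(x)}-r=\frac{r}{S(x)}\,\bigl(r-S(x)\bigr)\in[0,\infty]$$

is convex, and $H(x^*)=0$. Moreover,

$$r-S(x)\le H(x),\qquad\text{and}\qquad H(x)\le2\bigl(r-S(x)\bigr)\ \text{ if }S(x)\ge r/2. \tag{2}$$

Fix $C=4000$; constants are not optimized. Call a pair $a<b$ *$\tau$-good* if

$$H(a),H(b)\le C\tau\qquad\text{and}\qquad x^*\in[2a-b,\ 2b-a].$$

### Refining a good pair

> Estimate $S$ to within $\tau$ at the $6C+1$ points that divide $[2a-b,\,2b-a]$ into steps of length $h=(b-a)/(2C)$. Keep the points whose estimates are within $3\tau$ of the largest estimate. Replace $a,b$ by the leftmost and rightmost kept points.

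**Lemma 3.** *Suppose the pair is $\tau$-good, $\tau\le r/12$, and all estimates are within $\tau$. Then the new pair is $(\tau/2)$-good, and both its points satisfy $S\ge r-6\tau$.*

*Proof.* Let $J$ be the smallest interval containing

$$x^*,\qquad x^*+\frac{a-x^*}{C},\qquad x^*+\frac{b-x^*}{C}.$$

By convexity, $H\le\tau$ on $J$. The interval $J$ lies in $[2a-b,2b-a]$ and has length at least $2h$. So it contains at least two grid points, one of them within $h$ of $x^*$.

By (2), the grid points in $J$ have estimates at least $r-2\tau$. No estimate exceeds $r+\tau$, so all these points are kept. The new interval $[a,b]$ therefore has length at least $h$ and lies within distance $h$ of $x^*$. This gives the required condition on $x^*$.

Every kept point has estimate at least $r-5\tau$, and hence $S\ge r-6\tau\ge r/2$. By (2), it has $H\le12\tau\le C\tau/2$. ∎

### Finding the first pair

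We first show that

$$Q(r/2)\ge2/3. \tag{3}$$

If $Q(p^*)\ge2/3$, this follows from $r/2\le p^*$. Otherwise, consider the concave function $qV(q)$. It is at least $r$ at $q=Q(p^*)<2/3$ and is nonnegative at $q=1$. It is thus at least $r/3$ at $q=2/3$. This gives $V(2/3)\ge r/2$, which is (3).

Let $k_0$ be the least integer with $2^{-k_0}\le\varepsilon/2$. Estimate $Q$ at the prices $1,\frac12,\dots,2^{-k_0}$, each with error less than $1/6$. By Hoeffding's inequality, $O(L\log(L/\delta))$ queries achieve this with probability at least $1-\delta/2$.

Let $\mu$ be the largest of these prices whose estimate is at least $1/2$. If there is none, set $\mu=2^{-k_0}$.

Suppose the estimates are accurate. By (3), the price $2^{-k_0}\le r/2$ passes the test. Hence $Q(\mu)>1/3$ and $Q(2\mu)<2/3$, where we use $Q(2)=0$ if $\mu=1$. Together with (3), these give

$$\mu/3<r<4\mu.$$

Take $a=1/\mu$, $b=2/\mu$ and $\tau_0=\mu/36<r/12$. Both $S(a)$ and $S(b)$ exceed $\mu/6>r/24$, so

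$$H(a),H(b)<23r<92\mu\le C\tau_0.$$

Also $0<x^*\le1/r<3/\mu$, and $[2a-b,2b-a]=[0,3/\mu]$. The pair is therefore $\tau_0$-good.

### Counting queries

Let $\tau_t=2^{-t}\tau_0$, and let $T\ge0$ be least with $6\tau_T\le\varepsilon$. Refine the pair with $\tau=\tau_t$ for $t=0,\dots,T$, allowing round $t$ failure probability $2^{t-T-2}\delta$. Output the price $1/\max(a,1)$.

The total failure probability, including the choice of $\mu$, is at most $\delta$. If nothing fails, Lemma 3 gives $S(a)\ge r-\varepsilon>0$ at the end. Then $a\ge1$, and the output earns at least $R^*-\varepsilon$.

On every run $\mu>\varepsilon/4$, so $\tau_T>\varepsilon/144$. Each round tests a constant number of prices. By Hoeffding's inequality, round $T-s$ needs

$$O\bigl(4^{-s}\varepsilon^{-2}(s+\log(1/\delta))\bigr)$$

queries. The sum over $s\ge0$ is $O(\varepsilon^{-2}\log(1/\delta))$, which also absorbs the cost of finding $\mu$. This proves Theorem 2. ∎
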